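\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Assumption}{Assumption}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Sard's theorem for $p$-harmonic functions]{Sard's theorem and critical sets of $p$-harmonic functions near $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sard's theorem for $p$-harmonic functions on Riemannian manifolds of dimension $n\le 5$, for $p$ in an interval around $2$ that depends on neither the solution nor the metric. In particular, almost every level set is smooth. For $n\ge6$ and $p$ near $2$, almost every level set is smooth outside a set of dimension less than $n-5$. In every dimension, the critical points of order at most $N$ form an $(n-2)$-rectifiable set once $|p-2|$ is small in terms of $n$ and $N$. The solutions need not be $C^{1,1}$, and no unique continuation property is assumed. The proofs rest on a gain of regularity in the directions that join critical points.
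\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the critical points and critical values of weak solutions to
\begin{equation}\label{maineq}
\dv_g\left(|\nabla u|_g^{p-2}\nabla u\right)=0
\end{equation}
on a smooth Riemannian manifold $(\mathcal M,g)$ of dimension $n\geq3$. Solutions have H\"older continuous gradient \cite{DB,To} and are smooth where the gradient does not vanish. When $p=2$ they are smooth everywhere, and Sard's theorem \cite{Sa} shows that almost every level set is a smooth hypersurface. Whether this persists for $p\ne2$ is a basic question of nonlinear potential theory.

The question arises whenever a geometric quantity is followed along the level sets of a $p$-harmonic function; see for instance \cite{AFM,Wa,XZ}, where the critical set has to be treated separately. Benatti, Pluda and Pozzetta \cite{BPP} point out that the singular levels might form a set of positive measure. As a substitute for smoothness, they prove for $p$-capacitary potentials with $1<p\le2$ that almost every level set is a curvature varifold, whose critical points are $\mathcal H^{n-1}$-negligible.

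There are two obstacles. The first is the lack of derivatives. Sard's theorem needs about $n$ of them \cite{Wh,BKK}, whereas for each $p>2$ there are solutions that are not $C^{1,1}$. The recent sharp gradient estimates \cite{LL,Oh,LO} therefore do not address the question. The second is that little is known about the critical set. In the plane it is discrete \cite{BI,Ma}, and axially symmetric solutions can be studied through a planar reduction \cite{Ax}. For general nonconstant solutions in $\R^n$, $n\ge3$, it is not known whether the critical set can have interior points; see \cite{Li,Zh}. This is in contrast with the linear theory \cite{CNV,NV}.

We answer the question affirmatively for $n\le5$ and $p$ close to $2$. More precisely, for every $n\ge 3$ and $|p-2|\le\varepsilon_n$ we show that
\begin{equation}\label{introbound}
\dim_{\mathcal H}u\big(\{\nabla u=0\}\big)\le\frac{n-2}{3+\delta_n},\qquad\delta_n>0.
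\end{equation}
To our knowledge, no Sard theorem for \eqref{maineq} with $p\neq2$ was available in dimension four or higher. Our method is perturbative. It gives no explicit value of $\varepsilon_n$, says nothing about $p$ far from $2$, and yields only partial regularity of the level sets when $n\ge6$.

The bound \eqref{introbound} comes from a count. Points where $u$ is very flat contribute few values, however many such points there are. The other critical points lie in pieces that can be covered by about $s^{2-n}$ balls of radius $s$. On each ball $u$ may oscillate by about $s^2$, and this alone is not enough beyond dimension three. Our main observation is that, if $\bar x$ and $\bar x+z$ are critical points of the same order, then $z\cdot Du$ vanishes almost one order faster than the full gradient. This replaces $s^2$ by almost $s^3$ and settles dimension four. The same estimate makes the equation almost linear in the directions joining critical points. Along them $u$ is then a polynomial up to an error $s^{3+\delta}$, and Yomdin's quantitative Sard theorem \cite{Y} settles dimension five.

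Several ingredients come from earlier work. Approximation by a limiting equation, followed by iteration, is Caffarelli's method \cite{Ca}; it was used by Teixeira \cite{Te} to obtain improved estimates at critical points. Our gap lemma is a version of Simon's three-annulus argument \cite{Si}. Lin and Shen \cite{LS} and Huang and Jiang \cite{HJ} used harmonic approximation in this way, in place of a frequency formula, to study critical sets of linear equations. We apply it to the increments of $u$ as well as to $u$. The increments solve degenerate equations, which we handle with the weighted estimates of Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP}. Balancing the dimension of a singular set against the variation of a parameter along it is also the principle behind the generic regularity theory of \cite{FRS}.

Section \ref{sec:results} fixes the setting and states the results, and Section \ref{sec:sharp} contains two examples. In Section \ref{sec:orders} we study vanishing orders. The gain of regularity and the rectifiability of the critical set are proved in Section \ref{sec:gain}, and \eqref{introbound} in Section \ref{sec:values}. Two auxiliary estimates are deferred to the appendices.

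\section{Hypotheses and main results}\label{sec:results}

\subsection{Preliminary definitions}

A function $u\in W^{1,p}_{loc}$ is $p$-harmonic if it solves \eqref{maineq} in the sense of distributions. We use its $C^1$ representative. Manifolds are second countable, and all balls are Euclidean balls in a chart. We write
$$
\omega(x,r)=\osc_{B_r(x)}u,\qquad W(x,r)=\sup_{B_r(x)}|Du|,\qquad \Delta_zu=u(\cdot+z)-u.
$$
The $C^{0,1/2}$ seminorm on a ball $B$ is $[v]_{1/2;B}$, and $[f]_{\BMO(B)}$ is the supremum of the mean oscillations of $f$ over the balls contained in $B$.

\begin{definition}
The order of $u$ at $x$ is
$$
\ord(x)=\sup\left\{\gamma\ :\ \omega(x,r)=O(r^\gamma)\text{ as }r\to0\right\}\in[1,\infty].
$$
The critical set is $\Cr(u)=\{Du=0\}$. For integers $d\ge2$ we set
$$
\Cr_d(u)=\left\{x\ :\ d-\tfrac12\le\ord(x)<d+\tfrac12\right\}.
$$
\end{definition}

These notions do not depend on the chart. For $p$ near $2$, solutions are $C^{1,1/2}$ by Lemma \ref{lem:C1} below. Hence $\Cr(u)$ is the union of the sets $\Cr_d(u)$ and of the points of infinite order.

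\subsection{Assumptions and results}

We use two smallness conditions, governed by a parameter $\varepsilon\in(0,1/4)$.

\begin{Assumption}\label{A1}
The number $q:=p-2$ satisfies $|q|\le\varepsilon$.
\end{Assumption}

\begin{Assumption}\label{A2}
In the coordinate ball where the equation is posed, $g$ is smooth and $\|g-I\|_{C^2}\le\varepsilon$.
\end{Assumption}

The second condition can always be arranged locally, so it does not appear in the theorems. Our first result is the gain of regularity along the critical set.

\begin{theorem}\label{thm:gain}
Let $n\ge3$, $N\ge2$ and $\alpha\in(0,1/4]$. There is $\varepsilon=\varepsilon(n,N,\alpha)>0$ with the following property. Let $u$ be $p$-harmonic on a smooth Riemannian $n$-manifold, let Assumption \ref{A1} hold, and let $x_0\in\Cr_d(u)$ with $2\le d\le N$. In any smooth chart there are a ball $B=B_{r_0}(x_0)$ and a constant $C$ such that
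\begin{equation}\label{eq:order}
C^{-1}r^{d+\alpha}\le\omega(\bar x,r)\le Cr^{d-\alpha}
\end{equation}
and
\begin{equation}\label{eq:gain}
|z\cdot Du(x)|\le C|z|\left(|x-\bar x|+|z|\right)^{d-\alpha}
\end{equation}
whenever $\bar x,\bar x+z\in\Cr_d(u)\cap B$, $x\in B$ and $0<r\le r_0$. In particular,
$$
|u(\bar x+z)-u(\bar x)|\le C|z|^{d+1-\alpha}.
$$
\end{theorem}

Estimate \eqref{eq:gain} restricts the directions along which critical points can accumulate. This gives the optimal dimension, with no loss depending on $p$.

\begin{theorem}\label{thm:rect}
Let $n\ge3$ and $N\ge2$. There is $\varepsilon=\varepsilon(n,N)>0$ such that, under Assumption \ref{A1}, the following holds for every $p$-harmonic function $u$ on a smooth Riemannian $n$-manifold. For $2\le d\le N$, each point of $\Cr_d(u)$ has a neighborhood in which $\Cr_d(u)$ is contained in an $(n-2)$-dimensional Lipschitz graph.
\end{theorem}

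For solutions that converge as $p\to2$, this describes the whole critical set.

\begin{corollary}\label{cor}
Let $u_i$ be $p_i$-harmonic on a connected manifold $(\mathcal M,g)$, with $p_i\to2$. Suppose that $u_i$ converges locally uniformly to a nonconstant harmonic function. If $K\subset\mathcal M$ is compact and $i$ is large, then $\Cr(u_i)\cap K$ is covered by countably many $(n-2)$-dimensional Lipschitz graphs.
\end{corollary}

Our main result requires no bound on the order.

\begin{theorem}\label{thm:sard}
For each $n\ge3$ there are $\varepsilon_n>0$ and $\delta_n\in(0,1)$ such that, if $|p-2|\le\varepsilon_n$, every $p$-harmonic function $u$ on a smooth Riemannian $n$-manifold satisfies
$$
\dim_{\mathcal H}u(\Cr(u))\le\frac{n-2}{3+\delta_n}.
$$
In particular, if $n\le5$, then for almost every $t$ the level set $\{u=t\}$ contains no critical point, and is empty or a smooth hypersurface. If $n\ge6$, then
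$$
\dim_{\mathcal H}\big(\Cr(u)\cap\{u=t\}\big)\le n-5-\delta_n\quad\text{for almost every }t.
$$
\end{theorem}

\subsection{Scaling properties}

In coordinates, \eqref{maineq} reads $\dv a(x,Du)=0$, where
$$
a(x,\xi)=\sqrt{\det g(x)}\,\big(g^{-1}(x)\xi\cdot\xi\big)^{q/2}g^{-1}(x)\xi.
$$
The function $(u(x_0+rx)-c)/\mu$ is $p$-harmonic for the metric $g(x_0+rx)$. Thus Assumption \ref{A2} is preserved by rescalings with $r\le1$. Moreover, around any point of a manifold it holds after a linear change of coordinates and a dilation.

Under Assumptions \ref{A1} and \ref{A2}, the matrix $D_\xi a$ is symmetric and, for $\xi\ne0$,
\begin{equation}\label{eq:struct}
\big|D_\xi a-|\xi|^qI\big|\le C(n)\varepsilon|\xi|^q,\qquad
|D_x^iD_\xi^ja|\le C(n)|\xi|^{1+q-j}\quad(i+j\le2).
\end{equation}
We shall also use the following uniform estimate, proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:C1}
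If $u$ is $p$-harmonic in $B_1$ and Assumptions \ref{A1} and \ref{A2} hold with $\varepsilon$ small in terms of $n$, then
$$
\|Du\|_{C^{0,1/2}(B_{3/4})}\le C(n)\osc_{B_1}u.
$$
\end{lemma}

From Section \ref{sec:orders} on, $N$ and $\alpha$ are as in Theorem \ref{thm:gain}, and both assumptions hold with $\varepsilon$ small in terms of $n$, $N$ and $\alpha$. A constant is called \emph{structural} if it depends only on $n$ and $N$, and not on $\alpha$. Other constants $C$ may depend on $\alpha$, $u$ and $x_0$, but never on the variable points, increments and radii.

\section{Sharpness}\label{sec:sharp}

The first example shows that Theorem \ref{thm:sard} cannot be deduced from the Sard theorem in $W^{n,1}$ of \cite{BKK}, and that the dimension in Theorem \ref{thm:rect} is optimal.

\begin{proposition}
For every $p>2$ there is a $p$-harmonic function in $\R^n$ whose critical set is an $(n-2)$-plane and which belongs neither to $C^{1,1}_{loc}$ nor to $W^{4,1}_{loc}$.
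\end{proposition}

\begin{proof}
By \cite{Ar,IM}, there is a $p$-harmonic function in $\R^2$ whose only critical point is the origin and which is homogeneous of degree
$$
1+\frac16\left(1+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\right)\in(1,2).
$$
It is not $C^{1,1}$, and so it is not in $W^{4,1}_{loc}(\R^2)\subset C^2(\R^2)$. Extend it to be independent of the other variables.
\end{proof}

For the second example, take the harmonic function
$$
u=(1+x_n)\operatorname{Re}(x_1+ix_2)^d.
$$
It has order $d$ along the $x_n$-axis near the origin, and $\partial_nu$ vanishes there to order exactly $d$. Hence the exponent $d-\alpha$ in \eqref{eq:gain} cannot be replaced by one larger than $d$.

\section{Vanishing orders}\label{sec:orders}

\subsection{A gap between growth rates}

\begin{lemma}[Approximation lemma]\label{lem:approx}
Given $\eta>0$, the following holds if $\varepsilon$ is small in terms of $n$ and $\eta$. If $u$ is $p$-harmonic in $B_1$ and $\osc_{B_1}u\le1$, there is a harmonic function $h$ in $B_{3/4}$ with $\|u-h\|_{C^1(B_{3/4})}\le\eta$.
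\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_i$ with $u_i(0)=0$ and $\varepsilon_i\to0$. By Lemma \ref{lem:C1}, a subsequence converges in $C^1(\overline B_{3/4})$. The corresponding fields $a_i(x,\xi)$ converge to $\xi$ uniformly for bounded $\xi$. The limit is therefore harmonic, a contradiction.
\end{proof}

The next two lemmas concern arbitrary functions that are close to harmonic ones.

\begin{lemma}\label{lem:gap}
There are $\theta\in(0,1/16)$ and $\eta>0$, depending on $n$, $N$ and $\alpha$, with the following property. Suppose that $\osc_{B_1}v\le1$ and that $|v-h|\le\eta$ in $B_{1/8}$ for some harmonic $h$. If $j\in\{1,\dots,N\}$ and $\osc_{B_\theta}v\ge\theta^{j+1-\alpha}$, then
$$
\osc_{B_{\theta^2}}v\ge\theta^{j+\alpha}\osc_{B_\theta}v.
$$
\end{lemma}

\begin{proof}
Take $\eta=\theta^{2N+2}$, and let $P$ be the Taylor polynomial of $h$ of degree $j$ at the origin. Since $\osc_{B_{1/8}}h\le3$, there is a structural $C_0$ such that
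$$
|v-P|\le C_0r^{j+1}\quad\text{in }B_r,\qquad\theta^2\le r\le1/16.
$$
Put $m=\osc_{B_\theta}v$, so that $\theta^{j+1}\le\theta^\alpha m$. For small $\theta$ we get $\osc_{B_\theta}P\ge m/2$. By equivalence of norms on polynomials of degree at most $j$, we have $\osc_{B_{\theta^2}}P\ge c\,\theta^j\osc_{B_\theta}P$ with $c>0$ structural. Therefore
$$
\osc_{B_{\theta^2}}v\ge\left(\tfrac c2-2C_0\theta^{1+\alpha}\right)\theta^jm\ge\theta^{j+\alpha}m
$$
if $\theta$ is small enough.
\end{proof}

We keep these values of $\theta$ and $\eta$, and iterate.

\begin{lemma}\label{lem:iter}
Let $v$ be bounded in $B_R(x)$, $j\in\{1,\dots,N\}$ and $\Lambda\ge0$. Set
$$
m(r)=\osc_{B_r(x)}v,\qquad\mu(r)=\max\{m(r),\Lambda r^{j+1-\alpha}\}.
$$
Suppose that for each $r\le R$ there is a harmonic $h$ with $|v-h|\le\eta\mu(r)$ in $B_{r/8}(x)$.
\begin{enumerate}
\item[(a)] If $m(\theta R)>\theta^{j+1-\alpha}\mu(R)$, then $m(\theta^{i+1}R)\ge\theta^{j+\alpha}m(\theta^iR)>0$ for all $i\ge1$.
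\item[(b)] If $m(r)=o(r^{j+\alpha})$ as $r\to0$, then
$$
m(r)\le\theta^{-N-1}\mu(R)\,(r/R)^{j+1-\alpha}\quad\text{for all }r\le R.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), Lemma \ref{lem:gap} applied to $v(x+R\,\cdot)/\mu(R)$ gives $m(\theta^2R)\ge\theta^{j+\alpha}m(\theta R)$. The hypothesis also gives $\mu(\theta R)=m(\theta R)>0$. Since $\alpha<1/2$, the hypothesis of (a) holds again with $\theta R$ in place of $R$, and we conclude by induction.

In case (b), the hypothesis of (a) must fail at every radius $\theta^iR$. Hence $\mu(\theta^{i+1}R)\le\theta^{j+1-\alpha}\mu(\theta^iR)$ for all $i\ge0$. The claim follows because $\mu$ is nondecreasing.
\end{proof}

By Lemma \ref{lem:approx}, Lemma \ref{lem:iter} applies to $v=u$ with $\Lambda=0$.

\subsection{Growth and nondegeneracy}

We now show that $\log|Du|$ has bounded mean oscillation near a point of $\Cr_d(u)$. We use the theorem of John and Str\"omberg \cite{J,St}. Let $f$ be measurable and finite almost everywhere on a cube. Suppose that for each parallel subcube $Q$ there is a number $c_Q$ such that $|f-c_Q|\le L$ on at least three quarters of $Q$. Then $f$ is in $\BMO$ of the cube, with seminorm at most $C(n)L$.

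\begin{proposition}\label{prop:growth}
There are structural constants $C_*$ and $\beta\in(0,1/4]$ with the following property. Let $0\in\Cr_d(u)$, $2\le d\le N$. After replacing $u$ by $u(R\,\cdot)$ for a small $R$, the function $u$ is defined in $B_3$ and, for $x\in B_1$ and $0<r\le1$,
\begin{gather}
\omega(x,r)\le C_*\,\omega(x,r/2),\qquad\tfrac12\omega(x,r)\le rW(x,r)\le C_*\,\omega(x,r),\label{eq:doub}\\
\omega(x,r)\ge C^{-1}r^{d+\alpha},\label{eq:lower}\\
\omega(x,r)\le Cr^{d-\alpha}\quad\text{if }x\in\Cr_d(u).\label{eq:upper}
\end{gather}
Moreover, $Du\ne0$ almost everywhere in $B_2$, and
\begin{equation}\label{eq:bmo}
[\log|Du|]_{\BMO(B_2)}\le C_*,\qquad
\frac1{|B_r|}\int_{B_r(x)}\left(\frac{W(x,r)}{|Du|}\right)^{16n\beta}\le C_*.
\end{equation}
\end{proposition}

\begin{proof}
The inequalities with structural constants are invariant under dilations. It therefore suffices to prove all the statements for centers near $0$ and small radii.

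Since $\ord(0)<d+1-\alpha$, there is a small $R_1$ such that
\begin{equation}\label{eq:open}
\omega(x,\theta R_1)>\theta^{d+1-\alpha}\omega(x,R_1)
\end{equation}
for $x=0$. By continuity, \eqref{eq:open} holds for $x$ near $0$, with the left side bounded away from zero. Lemma \ref{lem:iter}(a) with $j=d$ gives \eqref{eq:lower}, and also
$$
\omega(x,\theta r)\ge\theta^{2N+2}\omega(x,r)\quad\text{for }r\le\theta R_1.
$$
Run this argument once more with $1/4$ in place of $\alpha$. Then $\theta$ is structural, and we obtain the first inequality in \eqref{eq:doub}. The other two follow from the mean value theorem and Lemma \ref{lem:C1}. If $x\in\Cr_d(u)$, then $\omega(x,r)=o(r^{d-1+\alpha})$, and Lemma \ref{lem:iter}(b) with $j=d-1$ gives \eqref{eq:upper}.

Let $Q$ be a coordinate cube with center $x$ and diameter $r$. We claim that there is a structural $c>0$ such that, for $\varepsilon$ small,
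\begin{equation}\label{eq:most}
|Du|\ge c\,\omega(x,r)/r\quad\text{on at least three quarters of }Q.
\end{equation}
Indeed, $(u(x+r\,\cdot)-u(x))/\omega(x,r)$ has oscillation $1$ in $B_1$ and at least $1/C_*$ in $B_{1/2}$. If the claim failed along sequences $c_i,\varepsilon_i\to0$, these functions would subconverge in $C^1(\overline B_{3/4})$ to a nonconstant harmonic function. Its gradient would vanish on a set of positive measure, which is impossible.

By \eqref{eq:most}, the set $\{Du=0\}$ has no density point near $0$, so it is negligible there. By \eqref{eq:most} and \eqref{eq:doub}, the John--Str\"omberg theorem applies to $\log|Du|$, with $c_Q=\log(\omega(x,r)/r)$ and a structural $L$. This gives the first bound in \eqref{eq:bmo}, after enlarging $C_*$.

Finally, $Q$ fills a fixed fraction of $B_r(x)$. Hence \eqref{eq:most}, \eqref{eq:doub} and the $\BMO$ bound show that the mean of $\log|Du|$ over $B_r(x)$ differs from $\log W(x,r)$ by at most a structural constant. The John--Nirenberg inequality gives the second bound in \eqref{eq:bmo} for a small structural $\beta$.
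\end{proof}

\section{Gain of regularity along the critical set}\label{sec:gain}

In the lemmas and propositions that follow, $u$ is normalized as in Proposition \ref{prop:growth}, and
$$
E:=\Cr_d(u)\cap B_{1/100}.
$$

\subsection{The equation for the increments}

The increments of $u$ solve linear equations of the form
\begin{equation}\label{eq:linear}
\dv\big(A(Dv-G)\big)=0.
\end{equation}
The coefficients degenerate or blow up on the critical set, but only mildly.

\begin{definition}
A measurable field $A$ of symmetric matrices is $\kappa$-admissible in a ball $B$ if there is a function $\sigma>0$ such that
$$
[\log\sigma]_{\BMO(B)}\le\kappa\qquad\text{and}\qquad|A-\sigma I|\le\kappa\sigma\quad\text{a.e. in }B.
$$
\end{definition}

Admissibility is preserved by restriction, dilation and multiplication by positive constants. Replacing $v$ by $v(x_0+rx)/\mu$ in \eqref{eq:linear} replaces $G$ by $rG(x_0+rx)/\mu$. The next lemma is proved in Appendix \ref{appB}.

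\begin{lemma}\label{lem:linear}
Let $A$ be $\kappa$-admissible in $B_1$, and let $v\in C^1(\overline B_1)$ solve \eqref{eq:linear}.
\begin{enumerate}
\item[(a)] If $\kappa\le\kappa_0(n)$ and $2n\le\nu\le32n$, then
$$
\|Dv\|_{L^\nu(B_{1/6})}+[v]_{1/2;B_{1/6}}\le C(n)\left(\osc_{B_1}v+\|G\|_{L^{4\nu}(B_1)}\right).
$$
\item[(b)] There is $\kappa_1=\kappa_1(n,\eta)>0$ such that, if $\kappa\le\kappa_1$, $\osc_{B_1}v\le1$ and $|G|\le\kappa_1$, then $|v-h|\le\eta$ in $B_{1/8}$ for some harmonic $h$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:incr}
There is a structural $C_1$ such that, for $|z|\le1/2$, the function $\Delta_zu$ solves \eqref{eq:linear} in $B_1$ with a $C_1\varepsilon$-admissible matrix $A_z$ and a field $G_z$ satisfying
$$
|G_z|\le C_1|z|\,w_z,\qquad w_z:=\max\{|Du|,|Du(\cdot+z)|\}.
$$
The matrix $A_0=D_\xi a(x,Du)$ is also $C_1\varepsilon$-admissible.
\end{lemma}

\begin{proof}
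Write $\xi=Du(x)$, $\xi'=Du(x+z)$ and $\xi_t=(1-t)\xi+t\xi'$. Subtracting the equations for $u$ and $u(\cdot+z)$ gives \eqref{eq:linear} with
$$
A_z=\int_0^1D_\xi a(x,\xi_t)\,dt,\qquad G_z=-A_z^{-1}\big(a(x+z,\xi')-a(x,\xi')\big).
$$
We take $\sigma=w_z^q$. The maximum of two $\BMO$ functions is in $\BMO$, so \eqref{eq:bmo} bounds $[\log\sigma]_{\BMO(B_1)}$ by a structural multiple of $\varepsilon$.

Suppose that $|\xi|\ge|\xi'|$; the other case is symmetric. With $b=1+|\xi'|/|\xi|\in[1,2]$, we have $|1-bt|\le|\xi_t|/w_z\le1$. Therefore
$$
\int_0^1\big||\xi_t|^q-\sigma\big|\,dt\le\sigma\int_0^1\big||1-bt|^q-1\big|\,dt\le C|q|\sigma,
$$
with an absolute constant $C$. By \eqref{eq:struct}, $|A_z-\sigma I|\le C(n)\varepsilon\sigma$ and
$$
|G_z|\le C(n)|z|\,|\xi'|^{1+q}\sigma^{-1}\le C(n)|z|\,w_z.\qedhere
$$
\end{proof}

We require from now on that $C_1\varepsilon\le\min\{\kappa_0,\kappa_1\}$.

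\subsection{The tangential estimate}

\begin{proposition}\label{prop:tang}
Let $\bar x$ and $\bar x+z$ be distinct points of $E$, and put $u_z=z\cdot Du$. Then
$$
\|u_z\|_{L^\infty(B_r(\bar x))}+r^{1/2}[u_z]_{1/2;B_r(\bar x)}\le C|z|\,r^{d-\alpha}\quad\text{for }|z|\le r\le\tfrac1{48}.
$$
\end{proposition}

\begin{proof}
We first prove the corresponding bound for the increment:
\begin{equation}\label{eq:incr}
\osc_{B_r(\bar x)}\Delta_zu\le C|z|\,r^{d-\alpha}\quad\text{for }0<r\le\tfrac14.
\end{equation}
Apply \eqref{eq:doub} and \eqref{eq:upper} at both $\bar x$ and $\bar x+z$. This gives $w_z\le Cr^{d-1-\alpha}$ in $B_r(\bar x)$, and hence
$$
r\|G_z\|_{L^\infty(B_r(\bar x))}\le C_2|z|\,r^{d-\alpha}.
$$
By Lemma \ref{lem:linear}(b), the function $v=\Delta_zu$ satisfies the approximation hypothesis of Lemma \ref{lem:iter} with $R=1/4$, $j=d-1$ and $\Lambda=C_2|z|/\kappa_1$. Furthermore,
$$
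\osc_{B_r(\bar x)}v\le\omega(\bar x,r)+\omega(\bar x+z,r)=O(r^{d-\alpha})=o(r^{d-1+\alpha}),
$$
while $\mu(1/4)\le C|z|$ because $u$ is Lipschitz. Lemma \ref{lem:iter}(b) now gives \eqref{eq:incr}.

Next we pass from the increment to the derivative. Let $r\le1/48$. Apply Lemma \ref{lem:linear}(a) to $t^{-1}\Delta_{tz}u$ in $B_{12r}(\bar x)$, where
$$
t^{-1}|G_{tz}|\le C|z|\,W(\bar x,13r)\le C|z|\,r^{d-1-\alpha}
$$
for small $t>0$. As $t\to0$, these functions converge uniformly to $u_z$, and we obtain
\begin{equation}\label{eq:holder}
r^{1/2}[u_z]_{1/2;B_{2r}(\bar x)}\le C\left(\osc_{B_{12r}(\bar x)}u_z+|z|\,r^{d-\alpha}\right).
\end{equation}
Define $\phi(r)=|z|^{-1}r^{\alpha-d}\osc_{B_r(\bar x)}u_z$. Since
$$
\Delta_zu-u_z=\int_0^1\big(u_z(\cdot+tz)-u_z\big)\,dt,
$$
estimates \eqref{eq:incr} and \eqref{eq:holder} give, for some $C_3\ge1$,
$$
\phi(r)\le C_3+C_3\left(|z|/r\right)^{1/2}\phi(12r)\quad\text{for }|z|\le r\le\tfrac1{48}.
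$$
The factor in front of $\phi(12r)$ is at most $1/2$ when $r\ge4C_3^2|z|$. Also, $\phi\le C$ on $[1/48,1/4]$. Iterating, we get $\phi\le C$ on $[r_1,1/4]$, where $r_1=\min\{4C_3^2|z|,1/48\}$. For $|z|\le r\le r_1$, monotonicity of the oscillation gives $\phi(r)\le(4C_3^2)^d\phi(r_1)$.

Since $u_z(\bar x)=0$, the supremum bound follows. The H\"older bound then follows from \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
The statement is unaffected by affine changes of coordinates, so we may assume that $x_0=0$ and that $u$ is normalized. Take $r_0=1/200$. Then \eqref{eq:order} is contained in Proposition \ref{prop:growth}, and \eqref{eq:gain} is Proposition \ref{prop:tang} with $r=|x-\bar x|+|z|$. The last assertion follows by integrating along the segment from $\bar x$ to $\bar x+z$.
\end{proof}

\subsection{Rectifiability}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
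Take $\alpha=1/4$ and normalize $u$ at the given point. Consider the linear space
$$
V=\Big\{e\in\R^n\ :\ \sup_{B_r}|e\cdot Du|=O(r^{d-\alpha})\text{ as }r\to0\Big\}.
$$
We claim that $\dim V\le n-2$. By Lemma \ref{lem:C1}, along a sequence $r\to0$ the functions
$$
U_r=\frac{u(r\,\cdot)-u(0)}{\omega(0,r)}
$$
converge in $C^1(\overline B_{3/4})$ to a solution $U$ of $\dv a(0,DU)=0$. We have $DU(0)=0$, and $U$ is nonconstant by \eqref{eq:doub}. For $e\in V$, estimate \eqref{eq:lower} gives $|e\cdot DU_r|\le Cr^{1-2\alpha}$, so $e\cdot DU=0$. If $\dim V\ge n-1$, then $U$ depends on one variable, and the equation says that $|U'|^qU'$ is constant. As $U'(0)=0$, the function $U$ would be constant. This proves the claim.

Now let $\bar x_i$ and $\bar x_i+z_i$ be distinct points of $E$ tending to $0$, with $z_i/|z_i|\to e$. Dividing the estimate of Proposition \ref{prop:tang} by $|z_i|$ and passing to the limit shows that $e\in V$. Let $\pi$ be the orthogonal projection onto an $(n-2)$-plane containing $V$. It follows that, in a small enough ball around $0$,
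$$
|z-\pi z|\le|\pi z|\quad\text{whenever }\bar x,\bar x+z\in E.
$$
In that ball $E$ is a Lipschitz graph over a subset of the plane, and the graph extends to the whole plane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $x_0\in K$. By strong unique continuation \cite{Az}, the limit has finite order at $x_0$, say at most $N$ with $N\ge2$. Take $\alpha=1/4$ and a chart satisfying Assumption \ref{A2}. The limit satisfies \eqref{eq:open} at $x_0$, with $d=N$ and some $R_1$. This strict inequality also holds for $u_i$ at all centers in a fixed neighborhood of $x_0$, once $i$ is large. By Lemma \ref{lem:iter}(a), $u_i$ has order at most $N+1/4$ in that neighborhood, and Theorem \ref{thm:rect} applies to all its critical points there. Finitely many such neighborhoods cover $K$.
\end{proof}

\section{Critical values}\label{sec:values}

Since the exponent $\beta$ of Proposition \ref{prop:growth} does not depend on $\alpha$, we may now choose
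\begin{equation}\label{eq:param}
\alpha=\frac\beta{20},\qquad\tau=\frac\beta{4N},\qquad\delta=\frac\beta{10},\qquad k=2+\lceil2/\tau\rceil.
\end{equation}
We also require $\varepsilon\le\beta$. All these numbers, including $\varepsilon$, are then structural.

\subsection{Increments of higher order}

The field $a$ is not smooth at $\xi=0$. We compensate with a small negative power of $|\xi|$, which is affordable by \eqref{eq:bmo}.

\begin{lemma}\label{lem:taylor}
Let $y\in B_1$, $|z|\le1$, $0<|\xi|\le1$ and $|\zeta|\le2$. The remainder
$$
\mathcal R=a(y+z,\xi+\zeta)-a(y,\xi)-D_xa(y,\xi)z-D_\xi a(y,\xi)\zeta
$$
satisfies $|\mathcal R|\le C(n)|\xi|^{q-\beta}(|z|+|\zeta|)^{1+\beta}$.
\end{lemma}

\begin{proof}
If $|\zeta|\le|\xi|/2$, Taylor's formula and \eqref{eq:struct} give
$$
|\mathcal R|\le C|\xi|^q(|z|+|\zeta|)^2+C|\xi|^{q-1}|\zeta|^2,
$$
and $|\xi|^{q-1}|\zeta|^2\le|\xi|^{q-\beta}|\zeta|^{1+\beta}$. If $|\zeta|>|\xi|/2$, we bound the four terms separately. Using $q\le\beta$, we find
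$$
|\mathcal R|\le C\left(|\zeta|^{1+q}+|\xi|^q|\zeta|\right)\le C|\xi|^{q-\beta}|\zeta|^{1+\beta}.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:high}
There is $s_0>0$ with the following property. Let $\bar x\in E$ and $0<s\le s_0$. Let $z=y_1z_1+\dots+y_mz_m$, where $m\le n$, $|y_i|\le2$ and $\bar x+z_i\in E\cap B_s(\bar x)$. Then
$$
|\Delta_z^ku|\le Cs^{d+1+\beta/2}\quad\text{in }B_{2ns}(\bar x).
$$
\end{proposition}

\begin{proof}
We work at the slightly larger scale $\rho=s^{1-\tau}$. Put
$$
W=W(\bar x,\rho),\qquad U(x)=\frac{u(\bar x+\rho x)}{\rho W},\qquad\ell=\frac z\rho,\qquad\lambda=s\rho^{-2\alpha}.
$$
Then $|DU|\le1$ in $B_1$, $|\ell|\le2ns^\tau$ and $s\le\lambda\le1$. We choose $s_0$ so that $\rho\le1/48$ and $2nks^\tau\le12^{-k}$. By Proposition \ref{prop:growth},
\begin{equation}\label{eq:W}
C^{-1}\rho^{d+\alpha}\le\rho W\le C\rho^{d-\alpha},\qquad\big\||DU|^{-\beta}\big\|_{L^{16n}(B_1)}\le C.
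\end{equation}

\emph{Step 1: first increments.} Proposition \ref{prop:tang}, applied to each $z_i$, gives $|z\cdot Du|\le Cs\rho^{d-\alpha}$ in $B_\rho(\bar x)$. By \eqref{eq:W},
\begin{equation}\label{eq:first}
|\Delta_{i\ell}U|\le C\lambda\quad\text{in }B_{1/2},\qquad0\le i\le k.
\end{equation}
By Lemma \ref{lem:incr}, $\Delta_{i\ell}U$ solves \eqref{eq:linear} in $B_{1/2}$, with a $\kappa_0$-admissible matrix and $|G|\le Cs$. Lemma \ref{lem:linear}(a) shows that the fields $\zeta_i=DU(\cdot+i\ell)-DU$ satisfy
\begin{equation}\label{eq:zeta}
\|\zeta_i\|_{L^{32n}(B_{1/12})}\le C\lambda.
\end{equation}

\emph{Step 2: the equation for higher increments.} Write $y=\bar x+\rho x$. By the homogeneity of $a$,
$$
\dv_x\,a(y+iz,DU+\zeta_i)=0\quad\text{in }B_{1/2}.
$$
Let $A=D_\xi a(y,DU)$, which is $\kappa_0$-admissible by Lemma \ref{lem:incr}. Almost everywhere we have $DU\ne0$, and
$$
a(y+iz,DU+\zeta_i)=a(y,DU)+i\,D_xa(y,DU)z+A\zeta_i+\mathcal R_i,
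$$
where $\mathcal R_i$ is controlled by Lemma \ref{lem:taylor}.

Fix $2\le j\le k$ and let $c_i=(-1)^{j-i}\binom ji$ for $0\le i\le j$. Since $\sum c_i=\sum ic_i=0$, the first two terms on the right cancel when we sum with these weights. Moreover, $v_j=\Delta_\ell^jU$ has gradient $\sum c_i\zeta_i$. Thus $v_j$ solves \eqref{eq:linear} with matrix $A$ and
$$
G_j=-A^{-1}\sum_ic_i\mathcal R_i,\qquad|G_j|\le C|DU|^{-\beta}\sum_i(s+|\zeta_i|)^{1+\beta}.
$$
H\"older's inequality, \eqref{eq:W} and \eqref{eq:zeta} yield
$$
\|G_j\|_{L^{8n}(B_{1/12})}\le C\lambda^{1+\beta}.
$$

\emph{Step 3: iteration.} Let $r_j=12^{-j}$ and $m_j=\sup_{B_{r_j}}|v_j|$. By \eqref{eq:first}, $m_2\le C\lambda$. Lemma \ref{lem:linear}(a) in $B_{r_j}$, with $\nu=2n$, gives
$$
[v_j]_{1/2;B_{r_j/6}}\le C(m_j+\lambda^{1+\beta}).
$$
For $j<k$ we have $v_{j+1}=\Delta_\ell v_j$ and $|\ell|\le r_{j+1}$. Therefore
$$
m_{j+1}\le Cs^{\tau/2}(m_j+\lambda^{1+\beta}).
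$$
Since $(k-2)\tau\ge2$, we reach $m_k\le C(s\lambda+\lambda^{1+\beta})\le C\lambda^{1+\beta}$.

The ball $B_{r_k\rho}(\bar x)$ contains $B_{2ns}(\bar x)$, and in it
$$
|\Delta_z^ku|\le C\rho W\lambda^{1+\beta}\le Cs^{1+\beta}\rho^{d-5\alpha}\le Cs^{d+1+\beta-N\tau-5\alpha}.
$$
By \eqref{eq:param}, the last exponent is $d+1+\beta/2$.
\end{proof}

\subsection{Counting critical values}

We need two classical facts about the cube $I=[-2,2]^m$.

The first is Whitney's inequality in several variables \cite{Br}. If $f\in C(I)$ and $|\Delta_{y'}^kf(y)|\le\gamma$ whenever $y,y+ky'\in I$, then $\|f-P\|_{L^\infty(I)}\le C(k,m)\gamma$ for some polynomial $P$ of degree less than $k$.

The second is Yomdin's theorem \cite{Y,YC}. If $P$ is a polynomial of degree less than $k$ and $\gamma>0$, then $P(\{y\in I:|DP(y)|\le\gamma\})$ can be covered by $C(k,m)$ intervals of length $\gamma$.

\begin{proposition}\label{prop:cover}
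For $\bar x\in E$ and $s$ small, independently of $\bar x$, the set $u(E\cap B_s(\bar x))$ can be covered by at most $C$ intervals of length $s^{d+1+\delta}$.
\end{proposition}

\begin{proof}
Let $m$ be the dimension of the span of $S=(E\cap B_s(\bar x))-\bar x$. We may assume $m\ge1$. Choose $z_1,\dots,z_m\in S$ such that $|z_1\wedge\dots\wedge z_m|$ is at least half of its supremum over $S^m$. By Cramer's rule, every element of $S$ has the form $\sum y_iz_i$ with $y\in I$. Define
$$
f(y)=u\Big(\bar x+\sum_iy_iz_i\Big)-u(\bar x),\qquad y\in I.
$$
Proposition \ref{prop:high} and Whitney's inequality provide a polynomial $P$ of degree less than $k$ with
$$
\|f-P\|_{L^\infty(I)}\le Cs^{d+1+\beta/2}.
$$
The partial derivatives of $f$ are the functions $z_i\cdot Du$, evaluated at points of $B_{2ns}(\bar x)$. Proposition \ref{prop:tang} with $r=2ns$ gives
$$
\|f\|_{C^{1,1/2}(I)}\le Cs^{d+1-\alpha}.
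$$
By equivalence of norms on polynomials, $P$ obeys the same bound. Interpolating, and using $\beta/6-2\alpha/3\ge\delta$, we obtain
$$
\|f-P\|_{C^1(I)}\le C\|f-P\|_{L^\infty(I)}^{1/3}\|f-P\|_{C^{1,1/2}(I)}^{2/3}\le Cs^{d+1+\delta}=:\gamma.
$$
Each point of $E\cap B_s(\bar x)$ corresponds to some $y\in I$ with $Df(y)=0$. At such a point $|DP(y)|\le\gamma$ and $|f(y)-P(y)|\le\gamma$. Yomdin's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sard}]
Take $N=12$ and $\delta_n=\delta$. Let $\varepsilon_n$ be small enough for Theorem \ref{thm:rect} and for the results of this section. We split $\Cr(u)$ into countably many bounded pieces of two kinds, each contained in a chart.

For $2\le d\le12$, the set $\Cr_d(u)$ is a countable union of pieces $F$, each contained both in a set $E$ as above and in an $(n-2)$-dimensional Lipschitz graph. For small $s$, such a piece is covered by $Cs^{2-n}$ balls $B$ of radius $s$ centered on $F$. By Proposition \ref{prop:cover}, each set $u(F\cap B)$ is covered by $C$ intervals of length $s^{3+\delta}$. Hence
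$$
\dim_{\mathcal H}u(F)\le\frac{n-2}{3+\delta}.
$$

The remaining critical points have order larger than $12$, possibly infinite. They form a countable union of pieces $F$, on each of which $\omega(x,r)\le Cr^{12}$ uniformly for small $r$. Such a piece is covered by $Cs^{-n}$ balls $B$ of radius $s$ centered on $F$, and each $u(B)$ is an interval of length at most $Cs^{12}$. Since $n\ge3$,
$$
\dim_{\mathcal H}u(F)\le\frac n{12}\le\frac{n-2}4\le\frac{n-2}{3+\delta}.
$$
This proves the dimension bound. For $n\le5$ the bound is less than $1$, so almost every value is regular. The corresponding level sets are smooth, because $u$ is smooth outside $\Cr(u)$.

Finally, let $n\ge6$ and let $F$ be a piece of either kind. Denote by $\mathcal N_s$ the sum of the characteristic functions of all the intervals found at scale $s$. Then $F\cap\{u=t\}$ is covered by at most $\mathcal N_s(t)$ balls of radius $s$, and in both cases
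$$
\int_\R\mathcal N_s(t)\,dt\le Cs^{5+\delta-n}.
$$
If $\gamma>n-5-\delta$, the function $\sum_i2^{-i\gamma}\mathcal N_{2^{-i}}$, summed over large $i$, is integrable. Its terms therefore tend to zero for almost every $t$, and $\mathcal H^\gamma(F\cap\{u=t\})=0$ for those $t$. We conclude by taking the union over the pieces and letting $\gamma$ decrease to $n-5-\delta$ along a sequence.
\end{proof}

\appendix

\section{Uniform gradient estimates}\label{appA}

\begin{proof}[Proof of Lemma \ref{lem:C1}]
This is the usual perturbation argument. For $\mu>0$, let $u_\mu$ solve
$$
\dv_g\big((\mu+|\nabla u_\mu|_g^2)^{q/2}\nabla u_\mu\big)=0\quad\text{in }B_{7/8},
$$
with the boundary values of $u$. These functions are smooth in the interior and converge to $u$ in $W^{1,p}$ as $\mu\to0$; see \cite{DB,To}. By the maximum principle, $\osc u_\mu\le\osc_{B_1}u$. In nondivergence form,
$$
\Delta_gu_\mu+q\,\frac{\nabla^2u_\mu(\nabla u_\mu,\nabla u_\mu)}{\mu+|\nabla u_\mu|_g^2}=0.
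$$
The Euclidean Laplacian therefore satisfies
$$
|\Delta u_\mu|\le C(n)\varepsilon\left(|D^2u_\mu|+|Du_\mu|\right).
$$
For $\varepsilon$ small in terms of $n$, the right side is absorbed in the Calder\'on--Zygmund inequality in $L^{2n}$, as in the proof of \cite[Theorem 9.11]{GT}. This gives
$$
\|Du_\mu\|_{W^{1,2n}(B_{3/4})}\le C(n)\osc_{B_1}u.
$$
Apply Morrey's inequality and let $\mu\to0$.
\end{proof}

\section{Weighted linear estimates}\label{appB}

We use the linear case of \cite[Theorem 1]{BDGP}. Let $A$ be symmetric and positive definite almost everywhere, with $|A||A^{-1}|\le3$. Let $v$ be a weak solution of \eqref{eq:linear} in a domain containing the ball $4B$, and let $1<\varrho<\infty$. If the $\BMO$ seminorm of $\log A$ on $4B$ is small in terms of $n$ and $\varrho$, then
\begin{equation}\label{eq:BDGP}
\big\||A|^{1/2}Dv\big\|_{L^\varrho(B)}\le C\big\||A|^{1/2}Dv\big\|_{L^1(2B)}+C\big\||A|^{1/2}G\big\|_{L^\varrho(2B)},
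\end{equation}
where $C$ depends only on $n$, $\varrho$ and the radius of $B$.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
After multiplying $A$ and $\sigma$ by a constant, we may assume that $\log\sigma$ has mean zero in $B_{2/3}$. For small $\kappa$, the John--Nirenberg inequality bounds $\sigma$ and $\sigma^{-1}$ in $L^{64n}(B_{2/3})$ by $C(n)$. It also shows that $\sigma$ is locally an $A_2$ weight. Smooth test functions are then dense in the weighted energy space, so $v$ is a weak solution in the sense of \cite{BDGP}. Testing the equation with $\chi^2(v-v(0))$, for a cutoff $\chi$ supported in $B_{2/3}$, gives
$$
\big\|\sigma^{1/2}Dv\big\|_{L^2(B_{1/3})}\le C(n)\left(\osc_{B_1}v+\|G\|_{L^4(B_1)}\right).
$$
Since $|\log A-(\log\sigma)I|\le2\kappa$, we can apply \eqref{eq:BDGP} with $B=B_{1/6}$ and $\varrho=2\nu$. By H\"older's inequality,
$$
\|Dv\|_{L^\nu(B_{1/6})}\le C\big\|\sigma^{1/2}Dv\big\|_{L^{2\nu}(B_{1/6})}\le C\left(\osc_{B_1}v+\|G\|_{L^{4\nu}(B_1)}\right).
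$$
As $\nu\ge2n$, Morrey's inequality completes the proof of (a).

If (b) failed, there would be counterexamples $(v_i,A_i,G_i)$, normalized as above, with $v_i(0)=0$, $\kappa_i\to0$ and $\|G_i\|_{L^\infty}\to0$. By the John--Nirenberg inequality, $A_i\to I$ in $L^2(B_{2/3})$. By (a), a subsequence of $v_i$ converges uniformly in $B_{1/6}$ and weakly in $W^{1,2n}(B_{1/6})$. Passing to the limit in \eqref{eq:linear} shows that the limit is harmonic, a contradiction.
\end{proof}

\end{document}
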